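\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dD}{\mathcal{D}}
\newcommand{\tT}{\mathcal{T}}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\title[Stochastic flows for delay equations]
{A necessary and sufficient condition for stochastic delay equations to generate Lipschitz flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Stochastic delay equations, stochastic flows, random dynamical systems, path--area solutions}

\begin{document}

\begin{abstract}
We determine which It\^o delay equations with smooth coefficients generate a Lipschitz local flow on a space of H\"older continuous segments. The derivative of the diffusion coefficient is a measure on the delay interval. A flow exists if and only if the distribution function of this measure is H\"older continuous, in a weighted sense, away from the present time. To construct the flow we couple the segment with its area, which is built from integrals of the noise twisted by the shift semigroup. For linear equations, and for bounded diffusion coefficients satisfying the condition uniformly, the flow is a global random dynamical system. We also characterize the scalar linear equations that are regular on the two classical phase spaces, which answers a question of Mohammed.
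\end{abstract}

\maketitle

\section{Introduction}

This article deals with the dependence on the initial condition for the stochastic delay equation
\begin{equation}\label{sdde}
\left\{
\begin{array}{ll}
dX(t)&=F(X_t)\,dt+G(X_t)\,dW(t),\\
X_0&=\eta .
\end{array}\right.
\end{equation}
Here $W$ is an $m$-dimensional Brownian motion, $X_t(\theta)=X(t+\theta)$, $\theta\in[-1,0]$, is the segment of the solution, and $F$, $G$ are smooth functionals on $V=C([-1,0];\RR^d)$. It\^o's theory solves \eqref{sdde} outside a null set that depends on $\eta$. The theory of random dynamical systems needs a \emph{flow}, that is, a version which is continuous in $\eta$ for fixed noise and has the cocycle property. Such a version need not exist: Mohammed \cite{Moh86} showed that $dX(t)=X(t-1)\,dW(t)$ has none. Equations with a continuous version are called \emph{regular}, the others \emph{singular}, and the problem is to tell them apart. In \cite[Chapter III]{Moh98} it is posed already for the scalar equation
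\begin{equation}\label{lin}
dX(t)=\Big(\int_{[-1,0]}X(t+\theta)\,\nu(d\theta)\Big)dW(t):
\end{equation}
for which finite signed measures $\nu$ is \eqref{lin} regular?

The basic results are due to Mohammed and Scheutzow. Equation \eqref{lin} is regular if $\nu$ has a smooth density \cite{MS96}. It is singular if $\nu$ is supported away from zero and its Fourier coefficients decay more slowly than $(\log n)^{-1/2}$, see \cite{MS97}. For nonlinear equations, flows and stable manifolds are obtained in \cite{MS03}, where the past may enter $G$ only through finitely many functionals that have bounded variation along trajectories.

Rough paths offer a second approach. Neuenkirch, Nourdin and Tindel \cite{NNT} introduced delayed L\'evy areas to solve equations with discrete delays. Ghani Varzaneh, Riedel and Scheutzow \cite{GRS,GR} turned these solutions into a cocycle, whose phase space consists of controlled paths and changes with the noise. More general functionals are treated in \cite{Ana,KNP,ORS}, under the assumption that they are differentiable in time or preserve controlled paths. To our knowledge, neither a flow on a fixed phase space for a general $G$ nor a characterization of regularity, even for \eqref{lin}, has been obtained so far.

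Our starting point is the work of Garrido-Atienza, Lu and Schmalfu{\ss} \cite{GLS} on evolution equations with an analytic semigroup $S$. Extending \cite{HN}, they solve for a path together with its area. The area is assembled from two objects in which the noise $\omega$ is twisted by $S$: the integral $\omega_S$ of an orbit of $S$ against $\omega$, and the iterated integral $\omega\otimes_S\omega$; see also \cite{GT}. We apply this scheme to the shift semigroup
\[
(S(t)\eta)(\theta)=\eta((t+\theta)\wedge0).
\]
The shift has none of the smoothing that is available in \cite{GLS} or in recent constructions of parabolic flows such as \cite{EW}. Nevertheless $\omega\otimes_S\omega$ exists uniformly in the delay $\theta$. The operator $\omega_S$ cannot be evaluated at a single $\theta$, but it is a Fourier multiplier with an almost bounded symbol, so it can be tested against measures that do not concentrate.

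This turns out to be the exact obstruction. Regard $DG(\eta)$ as a measure on $[-1,0]$. We prove in Theorem \ref{main} that \eqref{sdde} generates a Lipschitz local flow on some space of H\"older continuous segments if and only if, for some $\kappa>0$,
\begin{equation}\label{cond}
|DG(\eta)([a,b])|\le c\,\frac{(b-a)^\kappa}{|b|},\qquad -1\le a<b<0,
\end{equation}
uniformly on bounded subsets of such a space. The dependence on the present value is unrestricted. Every smooth functional on $\RR^d\times L^p(-1,0;\RR^d)$, $p<\infty$, with bounded derivatives satisfies \eqref{cond}, and so does memory distributed on the Cantor set. Theorem \ref{global} and Corollary \ref{smooth} give conditions under which the flow is global, compact and differentiable. Theorem \ref{linear} answers the question about \eqref{lin} on $V$, on $\RR\times L^2$ and on the H\"older scale.

Section 2 collects the facts on measures and on Brownian paths that we need. In Section 3 we construct the area of a segment. In Section 4 we define path--area solutions, solve the fixed-point problem and prove the characterization. Section 5 contains examples and the classification of \eqref{lin}. Two technical proofs are given in the Appendix.

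\section{Preliminaries}

We write $\|\cdot\|$ for the supremum norm of $V$. For a function $f$ on an interval, $[f]_\alpha$ is its $\alpha$-H\"older seminorm, and $[f]_{\alpha,h}$ is the same supremum restricted to pairs of points at distance at most $h$. For $\alpha\in(0,1/2)$ our phase space is the separable Banach space
\[
V_\alpha=\{\eta\in V:\ [\eta]_{\alpha,h}\to0\text{ as }h\to0\},\qquad
\|\eta\|_\alpha=\|\eta\|+[\eta]_\alpha .
\]
Its closed centered ball of radius $R$ is $B_R$. Sets bounded in a H\"older norm of larger exponent are relatively compact in $V_\alpha$. If a continuous $x:[-1,T]\to\RR^d$ satisfies $[x]_{\alpha,h}\to0$, then $t\mapsto x_t$ is continuous in $V_\alpha$. The letter $c$ stands for constants whose value is unimportant.

We identify a bounded linear map $k:V\to\RR^{d\times m}$ with its representing measure, $k(\eta)=\int k(d\theta)\eta(\theta)$, and denote by $\|k\|$ the total variation, which is equivalent to the operator norm. For $\kappa\in(0,1]$ let
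\[
|k|_\kappa=\sup_{-1\le a<b<0}\frac{|b|\,|k([a,b])|}{(b-a)^\kappa},\qquad
\|k\|_\kappa=\|k\|+|k|_\kappa .
\]
The seminorm $|k|_\kappa$ increases with $\kappa$. If it is finite, $k$ has no atom in $[-1,0)$. An atom at $0$ is allowed.

\begin{lemma}\label{fourier}
Let $|k|_\kappa<\infty$, $0<b\le1$, and $\hat k_b(\lambda)=\int_{[-1,-b]}e^{i\lambda\theta}k(d\theta)$. Then
\[
\int_\RR|\hat k_b(\lambda)|^2(1+|\lambda|)^{\kappa/2-1}d\lambda\le c\,b^{-1}\|k\|_\kappa^2 .
\]
\end{lemma}

The proof is in the Appendix. The next lemma passes a bound of the type \eqref{cond} from $DG$ to $D^2G$.

\begin{lemma}\label{landau}
Let $G\in C^3(V;\RR^{d\times m})$ and $\kappa\le1/2$. Suppose that $|DG|_{2\kappa}$ and $\|D^3G\|$ are at most $\Lambda$ on $B_{R+1}$. Then for $\eta,\tilde\eta\in B_R$ and $\zeta\in V_\alpha$
\[
|D^2G(\eta)(\zeta,\cdot)|_\kappa\le c\Lambda\|\zeta\|_\alpha,\qquad
|DG(\eta)-DG(\tilde\eta)|_\kappa\le c\Lambda\|\eta-\tilde\eta\|_\alpha .
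\]
\end{lemma}

\begin{proof}
Let $\|\zeta\|_\alpha=1$ and $g(t)=DG(\eta+t\zeta)([a,b])$, $t\in[0,1]$. Then $|g|\le\Lambda(b-a)^{2\kappa}/|b|$ and $|g''|\le c\Lambda$. Taylor's formula gives $|g'(0)|\le2t^{-1}\sup|g|+c\Lambda t$. The choice $t=(b-a)^\kappa$ proves the first bound. The second follows by integrating along the line from $\eta$ to $\tilde\eta$.
\end{proof}

As in the forward integral of Russo and Vallois \cite{RV}, we regularize by averaging over the past. For continuous $f$ and $n\ge0$ put
\[
\eps_n=2^{-n},\qquad f^n(u)=\frac1{\eps_n}\int_{u-\eps_n}^uf(q)\,dq,\qquad \Delta_nf=f^{n+1}-f^n .
\]
If the oscillation of $f$ on $[u-\eps_n,u]$ is at most $A$, then
\begin{equation}\label{aver}
|f^n(u)-f(u)|,\ |\Delta_nf(u)|\le A,\qquad |(f^n)'(u)|,\ |(\Delta_nf)'(u)|\le 3A/\eps_n .
\end{equation}

Let $\Omega$ be the space of continuous $\omega:\RR\to\RR^m$ with $\omega(0)=0$, equipped with the two-sided Wiener measure $\PP$, the coordinate process $W$ and the shifts $\vartheta_q\omega=\omega(q+\cdot)-\omega(q)$. Integrals of $C^1$ functions against $\omega$ are Riemann--Stieltjes integrals. For $\gamma\in(0,1/2)$ and $T>0$, let $K_T(\omega)$ be the least $K\in[1,\infty]$ such that
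\begin{align}
|\omega(t)-\omega(s)|&\le K(t-s)^\gamma,\label{N1}\\
\Big|\int_s^te^{i\lambda u}d\omega(u)\Big|&\le K(1+|\lambda|)^{1/2-\gamma},\label{N2}\\
\Big|\int_s^t\Delta_n\omega(u+\theta)\otimes d\omega(u)\Big|&\le K\eps_n^\gamma(t-s)^\gamma\label{N3}
\end{align}
for all $-T\le s<t\le T$, $\lambda\in\RR$, $\theta\in[-1,0]$ and $n\ge0$. The integral in \eqref{N2} is the symbol of $\omega_S$, and the bound is of Salem--Zygmund type. The integrals in \eqref{N3} are the dyadic pieces of $\omega\otimes_S\omega$.

Let $\Omega^*$ be the set where $K_T<\infty$ for all $\gamma$ and $T$. It is a Borel set, since countably many values of the parameters suffice. It is invariant under all shifts, since $K_T(\vartheta_q\omega)\le K_{T+|q|}(\omega)$.

\begin{lemma}\label{noise}
For all $\gamma$ and $T$, $K_T$ has finite moments of every order. In particular $\PP(\Omega^*)=1$.
\end{lemma}

This is also proved in the Appendix. We shall often use the following consequence of \eqref{N1}. If $|f|\le A$ and $|f'|\le A/\eps$ on $[s,t]$, then
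\begin{equation}\label{stj}
\Big|\int_s^tf\,d\omega\Big|\le2KA\Big(1+\frac{t-s}\eps\Big)\eps^\gamma .
\end{equation}
To see this, cut $[s,t]$ into intervals of length at most $\eps$ and integrate by parts on each of them.

Finally we recall the sewing lemma, see \cite{Gub} and \cite[Lemma 4.2]{FH}.

\begin{lemma}\label{sew}
Let $\Xi(s,t)\in\RR^d$, $0\le s\le t\le h$, satisfy $|\Xi(s,t)|=O((t-s)^\gamma)$ and
\[
|\Xi(s,t)-\Xi(s,q)-\Xi(q,t)|\le A(t-s)^a,\qquad s\le q\le t,
\]
with $a>1$. Then the sums of $\Xi$ over partitions of $[s,t]$ converge, as the mesh tends to zero, to an additive function $I(s,t)$, and $|I(s,t)-\Xi(s,t)|\le c_aA(t-s)^a$.
\end{lemma}

\section{Areas twisted by the shift semigroup}

In this section we fix $\kappa\in(0,1/2]$ and
\begin{equation}\label{par}
\frac12-\frac\kappa{160}\le\alpha<\gamma<\frac12,\qquad \rho=\frac9{10},\qquad \sigma=\frac{\gamma-\alpha}2 .
\end{equation}
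Thus $\alpha>0.49$ and $\sigma<0.005$. We also fix $\omega\in\Omega^*$, $K=K_1(\omega)$, and $h>0$ with $Kh^\sigma\le1$. The constants $c$ depend only on $\kappa,\alpha,\gamma,d,m$. We abbreviate
\[
\langle k\rangle=\|k\|^\rho\,\|k\|_\kappa^{1-\rho}\ge\|k\| .
\]

\begin{definition}
Let $x:[-1,T]\to\RR^d$ be $\alpha$-H\"older continuous, extended by $x(-1)$ to the left. Its area $v$ is given, on the measures $k$ for which the limit exists, by
\[
k\,v(s,t)=\lim_{n\to\infty}\int_s^tk(x^n_u-x_s)\,d\omega(u),\qquad 0\le s\le t\le T .
\]
\end{definition}

The area is linear in $x$ and in $k$, and it satisfies the Chen equality
\begin{equation}\label{chen}
k\,v(s,t)=k\,v(s,q)+k\,v(q,t)+k(x_q-x_s)(\omega(t)-\omega(q)).
\end{equation}
Moreover, $v(s,t)$ depends only on the restriction of $x$ to $[s-1,t]$. Indeed, another H\"older continuation to the left of $s-1$ changes $x^n_u$ only for $u\le s+\eps_n$, and by \eqref{aver} and \eqref{stj} it changes the integral by $O(\eps_n^{\alpha+\gamma})$. Hence the area commutes with time shifts of $(x,\omega)$.

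We consider paths $x=\bar\eta+y$, where $\bar\eta$ is $\eta\in V_\alpha$ extended by constants on both sides and $y$ vanishes on $(-\infty,0]$. Thus $x_t=S(t)\eta+y_t$. The part $y$ is controlled by $\omega$ in the sense of \cite{Gub}. More precisely, $\dD_h$ is the Banach space of pairs $U=(y,z):[0,h]\to\RR^d\times\RR^{d\times m}$ with $y(0)=0$ and finite norm
\[
\|U\|=h^{\rho-\alpha}\sup_{0\le s<t\le h}\frac{|y(t)-y(s)-z(s)(\omega(t)-\omega(s))|}{(t-s)^\rho}
+h^\sigma\big(\sup|z|+[z]_\alpha\big).
\]
For such a pair $y$ is $\gamma$-H\"older continuous, and $Kh^\sigma\le1$ gives
\begin{equation}\label{ynorm}
[y]_\alpha\le\|U\|,\qquad [x]_{\alpha,h}\le[\eta]_{\alpha,h}+\|U\|,\qquad
\|x_t\|_\alpha\le\|\eta\|_\alpha+2\|U\| .
\end{equation}

We estimate the area one dyadic scale at a time, in the spirit of \cite{GIP}. The first lemma treats the orbit $S(t)\eta$. As in \cite{CG}, a single Fourier bound on the noise serves all integrands at once.

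\begin{lemma}\label{orbit}
For $0\le s<t\le h$ and $\eps_n\le t-s$,
\[
\Big|\int_s^tk\big((\Delta_n\bar\eta)_u\big)\,d\omega(u)\Big|
\le cK\langle k\rangle[\eta]_{\alpha,h}(t-s)^\rho\,\eps_n^{\alpha+\gamma-1+\kappa/80}.
\]
\end{lemma}

\begin{proof}
Call the integral $J$, and write $\eps=\eps_n$, $f=\Delta_n\bar\eta$ and $A=3[\eta]_{\alpha,h}\eps^\alpha$. The function $f$ is supported in $[-1,\eps]$, and $|f|\le A$, $|f'|\le A/\eps$ by \eqref{aver}. Therefore \eqref{stj} gives
\begin{equation}\label{J1}
|J|\le cKA\eps^{\gamma-1}\|k\|(t-s).
\end{equation}

For a second bound let $b=\eps^{\kappa/4}\ge\eps$. By \eqref{stj}, the part of the integral where $u\le2b$ is at most $cKA\eps^{\gamma-1}\|k\|b$. For $u\ge2b$ and $\theta>-b$ we have $f(u+\theta)=0$. On the remaining interval $[s',t]$, if there is one, the integrand therefore equals
\[
g(u)=\int_{[-1,-b]}k(d\theta)f(u+\theta).
\]
The function $g$ belongs to the Sobolev space $H^1(\RR)$ and has Fourier transform $\hat k_b\hat f$. Hence
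\[
\int_{s'}^tg\,d\omega=\frac1{2\pi}\int_\RR\hat k_b(\lambda)\hat f(\lambda)\int_{s'}^te^{i\lambda u}d\omega(u)\,d\lambda ;
\]
the corresponding identity is clear for Schwartz functions $g$, and both of its sides are continuous in $g\in H^1$. By \eqref{N2}, the Cauchy--Schwarz inequality and Lemma \ref{fourier}, this integral is at most
\[
cKb^{-1/2}\|k\|_\kappa\|f\|_{H^{1-\gamma-\kappa/4}}\le cKb^{-1/2}\|k\|_\kappa A\eps^{\gamma-1+\kappa/4},
\]
where we interpolated between $\|f\|_{L^2}\le cA$ and $\|f\|_{H^1}\le cA/\eps$. Altogether
\begin{equation}\label{J2}
|J|\le cKA\eps^{\gamma-1}\|k\|_\kappa\,\eps^{\kappa/8}.
\end{equation}
The geometric mean of \eqref{J1} and \eqref{J2} with weights $9/10$ and $1/10$ is the assertion.
\end{proof}

The contribution of $y$ is governed by $\omega\otimes_S\omega$ and can be bounded uniformly in $\theta$.

\begin{lemma}\label{contr}
For $U=(y,z)\in\dD_h$, $\theta\in[-1,0]$, $0\le s<t\le h$ and $\eps_n\le t-s$,
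\[
\Big|\int_s^t\Delta_ny(u+\theta)\otimes d\omega(u)\Big|\le cK^2\|U\|(t-s)^\rho\Big(\frac{\eps_n}{t-s}\Big)^{1/5}.
\]
\end{lemma}

\begin{proof}
Let $\|U\|=1$, $\eps=\eps_n$, $\tau=t-s$ and $\ell=\sqrt{\eps\tau}$. The integrand vanishes where $u+\theta\le0$. The part where $0\le u+\theta\le\eps$ contributes at most $cK\eps^{\alpha+\gamma}$, by \eqref{aver}, \eqref{stj} and \eqref{ynorm}.

Cut the rest of $[s,t]$ into at most $2\tau/\ell$ intervals $[a,a']$ of length at most $\ell$. For each of them write
\[
y=z(a+\theta)\omega+f\qquad\text{on }[a+\theta-\eps,a'+\theta]\subset[0,h].
\]
By \eqref{N3}, the first summand contributes at most $Kh^{-\sigma}\eps^\gamma\ell^\gamma$ to the integral over $[a,a']$. On subintervals of length $\eps$ the oscillation of $f$ is at most
\[
A=h^{\alpha-\rho}\eps^\rho+Kh^{-\sigma}\ell^\alpha\eps^\gamma .
\]
So by \eqref{aver} and \eqref{stj}, $f$ contributes at most $cKA\ell\eps^{\gamma-1}$. Adding all contributions we obtain $cK^2$ times
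\begin{multline*}
\tau^{\alpha+\gamma}\Big(\frac\eps\tau\Big)^{\alpha+\gamma}
+h^{-\sigma}\tau^{2\gamma}\Big(\frac\eps\tau\Big)^{(3\gamma-1)/2}\\
+h^{\alpha-\rho}\tau^{\rho+\gamma}\Big(\frac\eps\tau\Big)^{\rho+\gamma-1}
+h^{-\sigma}\tau^{\alpha+2\gamma}\Big(\frac\eps\tau\Big)^{\alpha/2+2\gamma-1}.
\end{multline*}
By \eqref{par}, every exponent of $\eps/\tau$ exceeds $1/5$. Since $\tau\le h\le1$, every prefactor is at most $\tau^\rho$.
\end{proof}

\begin{lemma}\label{area}
Let $\eta\in V_\alpha$, $U=(y,z)\in\dD_h$ and $|k|_\kappa<\infty$. Then the area of $x=\bar\eta+y$ exists on $k$, and for $0\le s<t\le h$
\[
|k\,v(s,t)|\le cK^2\langle k\rangle\big([\eta]_{\alpha,h}+\|U\|\big)(t-s)^\rho .
\]
\end{lemma}

\begin{proof}
Choose $j$ with $(t-s)/2<\eps_j\le t-s$. The limit in question is
\[
\int_s^tk(x^j_u-x_s)\,d\omega(u)+\sum_{n\ge j}\int_s^tk\big((\Delta_n\bar\eta)_u+(\Delta_ny)_u\big)\,d\omega(u).
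\]
By \eqref{aver} and \eqref{stj} the first term is at most $cK\|k\|[x]_{\alpha,h}(t-s)^{\alpha+\gamma}$. To the series we apply Lemma \ref{orbit}, and Lemma \ref{contr} integrated against $k$. The resulting bounds are summable, because $\alpha+\gamma-1+\kappa/80>0$ by \eqref{par}.
\end{proof}

\section{Path--area solutions of stochastic delay equations}

We consider the following hypotheses.

\smallskip

{\bf (H1)} $F\in C^1(V;\RR^d)$ and $G\in C^3(V;\RR^{d\times m})$ in the sense of Fr\'echet, and $DF$, $DG$, $D^2G$, $D^3G$ are bounded.

\smallskip

{\bf (H2)} There are $\alpha_0\in(0,1/2)$ and $\kappa\in(0,1/2]$ such that $|DG(\cdot)|_{2\kappa}$ is bounded on every bounded subset of $V_{\alpha_0}$.

\smallskip

We first solve the equation for a fixed path $\omega\in\Omega^*$ under both hypotheses. Afterwards we return to the It\^o equation and show that {\bf (H2)} is necessary.

\subsection{Equation \eqref{sdde} driven by a fixed path}\label{fixed}

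Assume {\bf (H1)}, {\bf (H2)} and \eqref{par}, with $\alpha\ge\alpha_0$. In this subsection it is enough that the derivatives in {\bf (H1)} be bounded on bounded sets.

Given $\Lambda\ge1$, we call $(\omega,\eta,h)$ \emph{$\Lambda$-admissible} if
\[
K_1(\omega)\le\Lambda,\qquad \Lambda h^\sigma\le1,\qquad [\eta]_{\alpha,h}\le\Lambda,\qquad h^{1-\alpha}|F(\eta)|\le\tfrac12,
\]
and if $|G|$, $\|DF\|$, $\|DG\|$, $\|D^2G\|$, $\|D^3G\|$ and $|DG|_{2\kappa}$ are at most $\Lambda$ on the ball $B_R$ with $R=\|\eta\|_\alpha+3$. Every pair $(\omega,\eta)\in\Omega^*\times V_\alpha$ is admissible for some $\Lambda$ and all small $h$, uniformly when $K_1(\omega)$ and $\|\eta\|_\alpha$ are bounded.

For a path $x$ with area $v$, we define $\int_s^tG(x_u)\,d\omega$ as the limit of the Riemann sums of
\[
\Xi(s,t)=G(x_s)(\omega(t)-\omega(s))+DG(x_s)\,v(s,t).
\]
For $U=(y,z)\in\dD_h$ and $x=\bar\eta+y$ we set
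\[
(\tT_\eta U)(t)=\Big(\int_0^tF(x_u)\,du+\int_0^tG(x_u)\,d\omega,\ G(x_t)\Big).
\]

\begin{lemma}\label{est}
There are $c_0,N\ge1$, depending only on $\kappa,\alpha,\gamma,d,m$, with the following property. If $(\omega,\eta,h)$ and $(\omega,\tilde\eta,h)$ are $\Lambda$-admissible and $\|U\|,\|\tilde U\|\le1$, then $\tT_\eta U$ is well defined and
\begin{align*}
\|\tT_\eta U\|&\le\tfrac12+c_0\Lambda^Nh^\sigma,\\
\|\tT_\eta U-\tT_{\tilde\eta}\tilde U\|&\le c_0\Lambda^Nh^\sigma\big(\|\eta-\tilde\eta\|_\alpha+\|U-\tilde U\|\big).
\end{align*}
\end{lemma}

\begin{proof}
In this proof $C$ denotes a constant times a fixed power of $\Lambda$. Let $\delta=\|\eta-\tilde\eta\|_\alpha+\|U-\tilde U\|$, $s\le q\le t$ and $\tau=t-s$. A tilde marks the objects built from $(\tilde\eta,\tilde U)$. By \eqref{chen},
\begin{equation}\label{defect}
\Xi(s,t)-\Xi(s,q)-\Xi(q,t)=-Q\,(\omega(t)-\omega(q))-k\,v(q,t),
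\end{equation}
where, with $\zeta=x_q-x_s$,
\begin{align*}
Q&=G(x_q)-G(x_s)-DG(x_s)\zeta=\int_0^1(1-a)D^2G(x_s+a\zeta)(\zeta,\zeta)\,da,\\
k&=DG(x_q)-DG(x_s)=\int_0^1D^2G(x_s+a\zeta)(\zeta,\cdot)\,da .
\end{align*}
By \eqref{ynorm}, all segments lie in the ball of radius $\max(\|\eta\|_\alpha,\|\tilde\eta\|_\alpha)+2$, and
\[
\|\zeta\|\le C\tau^\alpha,\qquad \|\zeta-\tilde\zeta\|\le\delta\tau^\alpha,\qquad \sup_u\|x_u-\tilde x_u\|_\alpha\le2\delta .
\]
The two integral formulas, admissibility and Lemma \ref{landau} give
\begin{align*}
|Q|&\le C\tau^{2\alpha},&\|k\|&\le C\tau^\alpha,&|k|_\kappa&\le C,\\
|Q-\tilde Q|&\le C\delta\tau^{2\alpha},&\|k-\tilde k\|&\le C\delta\tau^\alpha,&|k-\tilde k|_\kappa&\le C\delta .
\end{align*}
Hence $\langle k\rangle,\langle\tilde k\rangle\le C\tau^{\alpha\rho}$ and $\langle k-\tilde k\rangle\le C\delta\tau^{\alpha\rho}$. We apply Lemma \ref{area} to $v$ and to $v-\tilde v$. It shows that \eqref{defect} is bounded by $C\tau^{\rho(1+\alpha)}$, and the corresponding expression for $\Xi-\tilde\Xi$ by $C\delta\tau^{\rho(1+\alpha)}$. In the same way $\langle DG(x_s)\rangle\le C$ and $\langle DG(x_s)-DG(\tilde x_s)\rangle\le C\delta$, so that
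\[
|DG(x_s)v(s,t)|\le C\tau^\rho,\qquad |DG(x_s)v(s,t)-DG(\tilde x_s)\tilde v(s,t)|\le C\delta\tau^\rho .
\]
Since $\rho(1+\alpha)>1$, Lemma \ref{sew} applies. The integral exists, and
\[
r(s,t)=\int_s^tG(x_u)\,d\omega-G(x_s)(\omega(t)-\omega(s))
\]
satisfies $|r|\le C\tau^\rho$ and $|r-\tilde r|\le C\delta\tau^\rho$.

Furthermore $|F(x_u)|\le|F(\eta)|+C$ and $|F(x_u)-F(\tilde x_u)|\le C\delta$. The supremum and the $\alpha$-H\"older seminorm of $G(x_\cdot)$ are at most $C$, and those of $G(x_\cdot)-G(\tilde x_\cdot)$ are at most $C\delta$. By the definition of the norm,
\[
\|\tT_\eta U\|\le h^{1-\alpha}(|F(\eta)|+C)+Ch^{\rho-\alpha}+Ch^\sigma,
\]
and $\|\tT_\eta U-\tT_{\tilde\eta}\tilde U\|\le C\delta(h^{1-\alpha}+h^{\rho-\alpha}+h^\sigma)$. This proves the lemma.
\end{proof}

\begin{definition}\label{sol}
Let $\omega\in\Omega^*$ and $\eta\in V_\alpha$. A continuous $x:[-1,T]\to\RR^d$ with $x_0=\eta$, together with its area, is a path--area solution of \eqref{sdde} if
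\begin{equation}\label{ctrl}
\sup_{0\le s<t\le T}\frac{|x(t)-x(s)-G(x_s)(\omega(t)-\omega(s))|}{(t-s)^\rho}<\infty
\end{equation}
and $x(t)=\eta(0)+\int_0^tF(x_u)\,du+\int_0^tG(x_u)\,d\omega$ for $t\in[0,T]$.
\end{definition}

Let us check that this makes sense. By \eqref{ctrl}, $x$ is $\gamma$-H\"older continuous on $[0,T]$, so $x_t\in V_\alpha$ and $G(x_\cdot)$ is $\alpha$-H\"older continuous. For $0\le q\le T-h$, the pair
\begin{equation}\label{restart}
\big(x(q+\cdot)-x(q),\,G(x_{q+\cdot})\big)
\end{equation}
has norm $O(h^\sigma)$ in the space $\dD_h$ built on $\vartheta_q\omega$. By Lemmas \ref{area} and \ref{est} the area and the integral exist on all short intervals, and then on $[0,T]$ by \eqref{chen} and additivity.

Since the area commutes with shifts, $x(q+\cdot)$ is a solution for $(\vartheta_q\omega,x_q)$. Conversely, solutions can be concatenated. The numerator in \eqref{ctrl} then acquires the term $(G(x_q)-G(x_s))(\omega(t)-\omega(q))$ at the junction $q$, which is of order $(t-s)^{\alpha+\gamma}$.

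\begin{theorem}\label{local}
For each $(\omega,\eta)$ and $T$ there is at most one path--area solution. If $(\omega,\eta,h)$ is $\Lambda$-admissible and
\[
h\le h_*(\Lambda):=(2c_0\Lambda^N)^{-1/\sigma},
\]
then a solution exists on $[0,h]$, and the pair \eqref{restart} with $q=0$ has norm at most $1$. If $(\omega,\tilde\eta,h)$ is also $\Lambda$-admissible, then
\begin{equation}\label{lip}
\|x_t-\tilde x_t\|_\alpha\le3\|\eta-\tilde\eta\|_\alpha,\qquad 0\le t\le h .
\end{equation}
\end{theorem}

\begin{proof}
By Lemma \ref{est}, $\tT_\eta$ is a contraction of the unit ball of $\dD_h$, and its fixed point is a solution. Two fixed points satisfy $\|U-\tilde U\|\le\|\eta-\tilde\eta\|_\alpha$, which gives \eqref{lip} by \eqref{ynorm}. Suppose that two solutions agree up to a time $q<T$. For small $h$ their pairs \eqref{restart} are fixed points in the unit ball, so the solutions agree up to $q+h$. Uniqueness follows by continuity.
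\end{proof}

\subsection{Equation \eqref{sdde} driven by Brownian motion}

Under {\bf (H1)}, the It\^o equation \eqref{sdde} has a unique solution $X^\eta$ for each $\eta\in V$, with moments of all orders; see \cite{Moh98}. Almost surely $X^\eta_t\in V_\alpha$ for all $t\ge1$ and $\alpha<1/2$. Thus the spaces $V_\alpha$ carry the whole long-time dynamics.

\begin{definition}\label{flow}
Equation \eqref{sdde} generates a Lipschitz local flow on $V_\alpha$ if there are measurable maps $t_\infty:\Omega^*\times V_\alpha\to(0,\infty]$ and $\varphi(t,\omega,\eta)\in V_\alpha$, defined for $0\le t<t_\infty(\omega,\eta)$, with the following properties.
\begin{itemize}
\item[(i)] $\varphi(0,\omega,\eta)=\eta$, and for $s<t_\infty(\omega,\eta)$
\[
\varphi(t+s,\omega,\eta)=\varphi(t,\vartheta_s\omega,\varphi(s,\omega,\eta)),
\]
each side being defined whenever the other is.
\item[(ii)] For every $\omega$, the domain of $\varphi(\cdot,\omega,\cdot)$ is open in $[0,\infty)\times V_\alpha$, and $\varphi(\cdot,\omega,\cdot)$ is continuous.
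\item[(iii)] For every $R$ there are random variables $h>0$ and $L<\infty$ such that, for $t\le h$, the map $\varphi(t,\omega,\cdot)$ is defined and $L$-Lipschitz on $B_R$.
\item[(iv)] For every $\eta$, almost surely $t_\infty=\infty$ and $\varphi(t,\cdot,\eta)=X^\eta_t$ for all $t$.
\end{itemize}
The equation is Lipschitz regular on $V_\alpha$ if for every $R$ there are random variables $h>0$ and $L<\infty$ such that, for all $\eta,\tilde\eta\in B_R$,
\[
\sup_{0\le t\le h}|X^\eta(t)-X^{\tilde\eta}(t)|\le L\|\eta-\tilde\eta\|_\alpha\qquad\text{almost surely.}
\]
\end{definition}

The second notion involves neither a choice of version nor the cocycle property. We need two more lemmas.

\begin{lemma}\label{ito}
Assume {\bf (H1)}, {\bf (H2)} and \eqref{par}, with $\alpha\ge\alpha_0$. For each $\eta\in V_\alpha$, almost surely $X=X^\eta$ is a path--area solution on every interval $[0,T]$.
\end{lemma}

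\begin{proof}
By Kolmogorov's criterion, the $\alpha$-H\"older seminorm of $X$ on $[-1,T]$ has moments of all orders. Let $r(s,t)=X(t)-X(s)-G(X_s)(W(t)-W(s))$. Burkholder's inequality gives $\|r(s,t)\|_{L^p}\le c(t-s)^{\alpha+1/2}$ for every $p$. As $\alpha+1/2>\rho$, the Borel--Cantelli lemma shows that almost surely $|r(a,b)|/(b-a)^\rho$ is bounded over the dyadic subintervals $[a,b]$ of $[0,T]$.

An interval $[s,t]$ with dyadic endpoints splits into such subintervals, at most two of each length. Then $r(s,t)$ is the sum over them of
\[
r(a,b)+(G(X_a)-G(X_s))(W(b)-W(a)).
\]
Summing the geometric series and using continuity, we obtain \eqref{ctrl}.

For fixed $s$, the process $u\mapsto DG(X_s)(X^n_u-X_s)$, $u\ge s$, is adapted and of class $C^1$. Its Stieltjes and It\^o integrals therefore coincide. Letting $n\to\infty$ we find, almost surely,
\[
\Xi(s,t)=\int_s^t\big(G(X_s)+DG(X_s)(X_u-X_s)\big)\,dW(u).
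\]
By It\^o's isometry, the Riemann sums of $\Xi$ converge in $L^2$ to the It\^o integral of $G(X_u)$.
\end{proof}

The next proof is a quantitative, nonlinear form of Mohammed's observation \cite{Moh86} that an oscillating initial segment can be matched to the future noise.

\begin{lemma}\label{nec}
Assume {\bf (H1)}. If \eqref{sdde} is Lipschitz regular on $V_\alpha$ for some $\alpha\in(0,1/2)$, then {\bf (H2)} holds with $\alpha_0=\alpha$.
\end{lemma}

\begin{proof}
Fix $R$. There are numbers $h\in(0,1]$ and $L$, and an event $E$ with $\PP(E)\ge1/2$, on which the Lipschitz bound for $B_{R+1}$ holds with these $h$ and $L$. Fix $\eta\in B_R$ and write $X=X^\eta$, $k=DG(\eta)$. The constants below may depend on $R$, but not on $\eta$.

For $\zeta\in V_\alpha$ let $Y^\zeta$ solve
\[
dY(t)=DF(X_t)Y_t\,dt+DG(X_t)Y_t\,dW(t),\qquad Y_0=\zeta .
\]
By Gronwall's lemma and dominated convergence, $(X^{\eta+\lambda\zeta}-X)/\lambda\to Y^\zeta$ in $L^2$ as $\lambda\to0$. Hence, for $\ell\le h$,
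\begin{equation}\label{Ybound}
|Y^\zeta(\ell)|\le L\|\zeta\|_\alpha\qquad\text{almost surely on }E .
\end{equation}

Let $\psi_\eps(\theta)=(1-|\theta|/\eps)^+$, let $e\in\RR^d$ be a unit vector, and put
\[
f(p)=\int\psi_\eps(\theta-p)\,k(d\theta)e .
\]
Fix $p\in[-1,0)$ and $\ell$ with $4\eps\le\ell\le\min(h,|p|)$. Set
\[
J=\lfloor\ell/(4\eps)\rfloor,\qquad \zeta^j=\psi_\eps(\cdot-p-2j\eps)\,e,\quad 1\le j\le J .
\]
These functions on $\RR$ are supported in $[-1,0]$, and their supports have disjoint interiors. For every choice of signs, $\|\sum\pm\zeta^j\|_\alpha\le3\eps^{-\alpha}$. The map $\zeta\mapsto Y^\zeta$ is linear and there are finitely many choices of signs. So \eqref{Ybound}, applied to each coordinate, gives
\begin{equation}\label{upper}
\sum_j|Y^{\zeta^j}(\ell)|\le3dL\eps^{-\alpha}\qquad\text{almost surely on }E .
\end{equation}

We compare $Y^{\zeta^j}(\ell)$ with the Gaussian vector
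\[
Z^j=\int_0^\ell k(\zeta^j_u)\,dW(u)=\int_0^\ell f(p+2j\eps-u)\,dW(u).
\]
Write $Y^{\zeta^j}=\zeta^j+Y^j$, where $Y^j$ vanishes on $[-1,0]$. Since $\sum_j|\zeta^j|\le1$, every measure $k'$ satisfies $\sum_j|k'(\zeta^j_u)|^2\le\|k'\|^2$. Doob's inequality and Gronwall's lemma, applied to the sum over $j$, yield $\sum_j\EE\sup_{t\le\ell}|Y^j(t)|^2\le c\ell$. Inserting this into the equation for $Y^j$ we get
\begin{equation}\label{error}
\sum_j\EE|Y^j(\ell)-Z^j|^2\le c\ell^2+c\int_0^\ell\EE\|DG(X_u)-k\|^2du\le c\ell^{1+2\alpha},
\end{equation}
because $\EE\|X_u-\eta\|^2\le cu^{2\alpha}$.

Let $c_1\ge1$ bound $\|DG\|$. Then $|f|\le c_1$, and $f$ has Lipschitz constant $c_1/\eps$. Thus $|f|\ge|f(p)|/2$ on the interval $[p,p+\eps|f(p)|/(2c_1)]$, and
\[
\EE|Z^j|^2\ge\eps|f(p)|^3/(8c_1).
\]
The coordinate of $Z^j$ with the largest variance exceeds a quarter of its standard deviation in modulus with probability at least $3/4$. Hence $\EE[1_E|Z^j|]\ge c^{-1}\eps^{1/2}|f(p)|^{3/2}$. We sum over $j$ and use \eqref{upper}, \eqref{error} and the Cauchy--Schwarz inequality:
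\[
J\eps^{1/2}|f(p)|^{3/2}\le c\eps^{-\alpha}+cJ^{1/2}\ell^{1/2+\alpha}.
\]
As $J\ge\ell/(8\eps)$, this gives
\[
|f(p)|^{3/2}\le c\big(\ell^{-1}\eps^{1/2-\alpha}+\ell^\alpha\big).
\]
Let $\mu=1/4-\alpha/2$ and $\kappa=\alpha\mu/3$, and choose $\ell=\eps^\mu$. This choice is allowed if $\eps$ is below a fixed threshold and $\eps^\mu\le|p|$. In the other cases we use $|f|\le c_1$. In all cases
\begin{equation}\label{hat}
|p|\,\Big|\int\psi_\eps(\theta-p)\,k(d\theta)\Big|\le c\,\eps^{2\kappa},\qquad p\in[-1,0),\ 0<\eps\le1 .
\end{equation}

Letting $\eps\to0$ shows that $k$ has no atom in $[-1,0)$. For $-1\le a<b<0$ and $l_n=2^{-n}(b-a)$ we have the pointwise identity
\[
1_{(a,b)}=\psi_{l_1}(\cdot-a-l_1)+\frac12\sum_{n\ge2}\big(\psi_{l_n}(\cdot-a-l_n)+\psi_{l_n}(\cdot-b+l_n)\big).
\]
Its terms are nonnegative, and all their centers satisfy $|p|\ge|b|$. Integrating against $k$ and using \eqref{hat}, we obtain $|k|_{2\kappa}\le c$. The exponent $\kappa$ does not depend on $R$.
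\end{proof}

We can now state the main result.

\begin{theorem}\label{main}
Under {\bf (H1)} the following statements are equivalent.
\begin{itemize}
\item[(a)] Hypothesis {\bf (H2)} holds.
\item[(b)] Equation \eqref{sdde} generates a Lipschitz local flow on $V_\alpha$ for every $\alpha<1/2$ sufficiently close to $1/2$.
\item[(c)] Equation \eqref{sdde} is Lipschitz regular on $V_\alpha$ for some $\alpha\in(0,1/2)$.
\end{itemize}
\end{theorem}

\begin{proof}
Clearly (b) implies (c), and (c) implies (a) by Lemma \ref{nec}.

Assume (a), and let $\alpha\ge\alpha_0$ and $\gamma$ satisfy \eqref{par}. By Theorem \ref{local} and concatenation there is a maximal path--area solution $x$, with lifetime $t_\infty(\omega,\eta)>0$. Put $\varphi(t,\omega,\eta)=x_t$. Property (i) of Definition \ref{flow} follows from uniqueness and the comments after Definition \ref{sol}. Property (iii) is Theorem \ref{local}, with $h$ determined by $R$ and $K_1(\omega)$. Property (iv) follows from Lemma \ref{ito} and uniqueness.

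For (ii), let $0<T<t_\infty(\omega,\eta)$ and $R=1+\sup_{t\le T}\|x_t\|_\alpha$. One step size $h=T/n$ is allowed in Theorem \ref{local} for all initial segments in $B_R$ and all paths $\vartheta_q\omega$, $0\le q\le T$. If $\|\tilde\eta-\eta\|_\alpha\le3^{-n}$, then $n$ applications of \eqref{lip} show that $t_\infty(\omega,\tilde\eta)>T$ and
\[
\sup_{t\le T}\|x_t-\tilde x_t\|_\alpha\le3^n\|\eta-\tilde\eta\|_\alpha .
\]
Together with the continuity of $t\mapsto x_t$, this proves (ii).

Finally, the domain of $\varphi$ is a countable union of sets on which $\varphi$ is a composition of finitely many such steps of a fixed size. Each step is a limit of Picard iterates, which are limits of Riemann sums and Stieltjes integrals. Hence $t_\infty$ and $\varphi$ are Borel measurable.
\end{proof}

\begin{theorem}\label{global}
Assume {\bf (H1)}, {\bf (H2)}, and one of the following:
\begin{itemize}
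\item[(A)] $G$ and $|DG|_{2\kappa}$ are bounded on $V_{\alpha_0}$;
\item[(B)] $F$ and $G$ are linear.
\end{itemize}
Then $t_\infty=\infty$ for all $(\omega,\eta)$, so that $\varphi$ is a continuous random dynamical system on $V_\alpha$. For $t\ge1$, $\varphi(t,\omega,\cdot)$ maps bounded sets to relatively compact sets. For every $T$ there are $c$ and $N'$ such that, for $t\le T$, $R\ge1$ and $\eta,\tilde\eta\in B_R$,
\begin{equation}\label{loglip}
\|\varphi(t,\omega,\eta)-\varphi(t,\omega,\tilde\eta)\|_\alpha\le\exp\big(c(R+K_{T+1}(\omega))^{N'}\big)\|\eta-\tilde\eta\|_\alpha .
\end{equation}
\end{theorem}

\begin{proof}
Assume (A). Let $c_1\ge2$ bound the six coefficient quantities in the definition of admissibility, and let $|F(\zeta)|\le c_1(1+\|\zeta\|)$. Put $\Lambda=c_1+R+K_{T+1}(\omega)$, $t_0=0$, $M_0=1+R+h_*(\Lambda)^{\alpha-1}$, and
\[
h_j=(2c_1M_j)^{-1/(1-\alpha)},\qquad t_{j+1}=t_j+h_j,\qquad M_{j+1}=M_j+h_j^\alpha .
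\]
The $h_j$ decrease and are at most $h_*(\Lambda)$.

Let $\eta\in B_R$. Suppose that the solution exists up to $t_j\le T$, that $1+\sup_{[-1,t_j]}|x|\le M_j$, and that $[x]_\alpha\le1$ on each $[t_i,t_{i+1}]$, $i<j$. A subinterval of $[-1,t_j]$ of length at most $h_j$ is covered by at most two consecutive intervals among $[-1,0],[t_0,t_1],\dots$. Hence $[x_{t_j}]_{\alpha,h_j}\le R+2\le\Lambda$. Also $h_j^{1-\alpha}|F(x_{t_j})|\le1/2$. So $(\vartheta_{t_j}\omega,x_{t_j},h_j)$ is $\Lambda$-admissible. Theorem \ref{local} and \eqref{ynorm} give the same three properties with $j+1$ in place of $j$.

Since $M_{j+1}=M_j(1+2c_1h_j)$, we have $M_j\le M_0e^{2c_1t_j}$. Therefore $T$ is passed after at most $1+T(2c_1M_0e^{2c_1T})^2$ steps. This number is bounded by a polynomial in $\Lambda$, and the steps are the same for all $\eta\in B_R$. This proves global existence, and \eqref{loglip} follows from \eqref{lip}. In each step the pair \eqref{restart} has norm at most $1$. So the solutions are bounded in the $\gamma$-H\"older norm on $[0,T]$, which gives compactness.

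Under (B), multiples of solutions are solutions. A step size that Theorem \ref{local} allows on $B_1$ for the paths $\vartheta_q\omega$, $0\le q\le T$, therefore serves on all of $V_\alpha$. Its inverse can be taken polynomial in $K_{T+1}(\omega)$, and we conclude as before.
\end{proof}

\begin{corollary}\label{smooth}
Assume {\bf (H1)} and {\bf (H2)}, and let $F\in C^2$, $G\in C^4$ with $D^2F$ and $D^4G$ bounded. For $\alpha<1/2$ sufficiently close to $1/2$, $\varphi(t,\omega,\cdot)$ is Fr\'echet differentiable on its domain, with locally Lipschitz derivative.
\end{corollary}

\begin{proof}
Consider the equation in $\RR^{2d+1}$ whose diffusion coefficient at the segment $(\eta,\zeta,\xi)$ is
\[
\Big(G(\eta),\ \int_0^1DG(\eta+a\lambda\zeta)\zeta\,da,\ 0\Big),\qquad \lambda=\xi(0),
\]
and whose drift is built from $F$ in the same way. The partial derivatives of the middle entry in $\eta$, $\zeta$ and $\xi$ are
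\[
\int_0^1D^2G(\eta+a\lambda\zeta)(\zeta,\cdot)\,da,\qquad DG(\eta+\lambda\zeta),
\]
and an atom at $0$. By Lemma \ref{landau}, this equation satisfies {\bf (H2)} with $\kappa/2$ in place of $\kappa$. The derivatives in {\bf (H1)} are bounded on bounded sets, so Subsection \ref{fixed} applies for $\alpha$ close to $1/2$.

Take $\xi\equiv\lambda$, and let $(x,w,\lambda)$ be the solution. By linearity of the area, $x$ and $x+\lambda w$ solve \eqref{sdde}. Thus, for bounded data and small $t$,
\[
\varphi(t,\omega,\eta+\lambda\zeta)-\varphi(t,\omega,\eta)=\lambda\,w_t(\eta,\zeta,\lambda),
\]
and $w_t$ is Lipschitz by \eqref{lip}. The directional derivative $w_t(\eta,\zeta,0)$ is jointly continuous, hence linear in $\zeta$. Uniformly in $\|\zeta\|_\alpha\le1$, it is Lipschitz in $\eta$ and the remainder is $O(\lambda^2)$. This proves the assertion for small $t$. The cocycle property and the chain rule extend it to all $t<t_\infty$.
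\end{proof}

\begin{remark}
By Lemma \ref{noise}, the logarithm of the Lipschitz constant in \eqref{loglip} has moments of all orders. This is the kind of integrability used in multiplicative ergodic theory.

Two points are not decided here. For nonlinear equations outside case (A), each fixed $\eta$ almost surely has a global solution, but we do not exclude explosion from exceptional initial segments that depend on $\omega$. For nonlinear equations, Lemma \ref{nec} also does not exclude flows that are continuous but not Lipschitz.
\end{remark}

\section{Examples}

Let $\mu$ be a finite positive measure on $[-1,0]$ with $\mu([a,b])\le c(b-a)^s$ for some $s\in(0,1]$, such as the Lebesgue or the Cantor measure. Let $1\le p<\infty$ and
\[
G(\eta)=\Psi(\eta(0),\eta),\qquad \Psi:\RR^d\times L^p(\mu;\RR^d)\to\RR^{d\times m},
\]
where $\Psi$ is $C^3$ with bounded derivatives of orders one to three. Then
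\[
|DG(\eta)([a,b])|\le c\,\|1_{[a,b]}\|_{L^p(\mu)}\le c(b-a)^{s/p},\qquad b<0,
\]
so {\bf (H2)} holds uniformly in $\eta$. The same is true, with exponent $s$, for
\[
G(\eta)=g\Big(\eta(0),\int f(\theta,\eta(0),\eta(\theta))\,\mu(d\theta)\Big),
\]
where $g$ and $f(\theta,\cdot,\cdot)$ are uniformly bounded in $C^4$, and $f$ is merely measurable in $\theta$. If $G$ is bounded, Theorem \ref{global} gives a random dynamical system in both cases. The drift may contain discrete delays.

On the other hand, {\bf (H2)} fails as soon as $DG(\eta)$ has an atom in $[-1,0)$ for one smooth $\eta$. Absolute continuity is not sufficient either. The measure with density $(1+\theta)^{-1}\log^{-2}((1+\theta)/2)$ gives mass $1/|\log(\ell/2)|$ to $[-1,-1+\ell]$, so it violates \eqref{cond}.

We turn to \eqref{lin}. Besides $V$ and $V_\alpha$, we consider the phase space $M_2=\RR\times L^2(-1,0)$, with state $(X(t),X_t)$. As in \cite{Moh98}, the equation is \emph{regular} on a phase space if the state has a version that is almost surely jointly continuous in time and in the initial condition.

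\begin{theorem}\label{linear}
Let $\nu$ be a finite signed measure on $[-1,0]$. If its restriction to $[-1,0)$ has a density $k$, put $\varsigma(s)=\big(\int_{-1}^sk(\theta)^2d\theta\big)^{1/2}$. Then \eqref{lin} is regular
\begin{itemize}
\item[(i)] on $M_2$ if and only if $k$ exists and $\varsigma\in L^2(-1,0)$, that is, $\int_{-1}^0|\theta|k(\theta)^2d\theta<\infty$;
\item[(ii)] on $V$ if and only if $k$ exists and $\varsigma\in L^1(-1,0)$;
\item[(iii)] on $V_\alpha$ for some $\alpha\in(0,1/2)$ if and only if $|\nu|_\kappa<\infty$ for some $\kappa>0$.
\end{itemize}
\end{theorem}

\begin{proof}
A continuous version is almost surely linear over the rationals on a countable dense set, and hence linear. By the uniform boundedness principle, its operator norms are bounded for $t\le1$. So regularity on $V_\alpha$ implies Lipschitz regularity, and (iii) follows from Theorems \ref{main} and \ref{global}. We prove (i) and (ii) together, with $q=2$ for $M_2$ and $q=1$ for $V$.

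Suppose that $\varsigma\in L^q$, and extend $k$ by zero. For $s\in(-1,0)$ let $Y^s$ vanish on $[-1,0]$ and solve
\[
Y^s(t)=\int_0^t\big(k(s-u)+\nu(Y^s_u)\big)\,dW(u).
\]
Doob's inequality and Gronwall's lemma give $\EE\sup_{t\le T}|Y^s(t)|^2\le c_T\varsigma(s)^2$. They also show that $s\mapsto Y^s$ is continuous in $L^2(\Omega;C[0,T])$, so we may take it jointly measurable. Almost surely $\int\sup_{t\le T}|Y^s(t)|^qds<\infty$ for every $T$.

Let $Z$ be the solution with data $(1,0)\in M_2$. By the stochastic Fubini theorem, the solution with present value $a$ and past $\eta$ is
\[
X(t)=aZ(t)+\int_{-1}^0\eta(s)Y^s(t)\,ds,\qquad t\ge0 .
\]
By H\"older's inequality, the right-hand side is almost surely a bounded linear map from the phase space to $C[0,T]$. This is the required version.

Conversely, suppose that \eqref{lin} is regular. Then $X(1)$ is a bounded linear functional of the initial condition, with almost surely finite norm $L$. Let $\chi_\eps$ be a continuous probability density on $\RR$ supported in $[0,\eps]$. For $s\in[-1,-\eps]$ let $Y_\eps(s)$ be the value of $X(1)$ for the past $\chi_\eps(\cdot-s)$ and the present value $0$. By the Riesz representation and Young's inequality,
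\[
\Sigma_\eps:=\int_{-1}^{-\eps}|Y_\eps(s)|^qds\le L^q .
\]
Put $k_\eps(p)=\int\chi_\eps(\theta-p)\,\nu(d\theta)$ and $\varsigma_\eps(s)^2=\int_{-\infty}^sk_\eps(p)^2dp$. The variable $Y_\eps(s)$ is an It\^o integral over $[0,1]$ whose integrand has mean $k_\eps(s-u)$. This gives the first of the bounds
\[
\varsigma_\eps(s)\le\|Y_\eps(s)\|_{L^2},\qquad \|Y_\eps(s)\|_{L^4}\le c\,\varsigma_\eps(s),
\]
and the second follows from Burkholder's inequality and Gronwall's lemma. By interpolation, $\EE|Y_\eps(s)|\ge c^{-1}\varsigma_\eps(s)$.

With $I_\eps=\int_{-1}^{-\eps}\varsigma_\eps(s)^qds$ we thus have $\EE\Sigma_\eps\ge c^{-1}I_\eps$ and $\|\Sigma_\eps\|_{L^2}\le cI_\eps$. The Paley--Zygmund inequality shows that $\PP(L^q\ge I_\eps/(2c))$ is bounded below by a positive constant independent of $\eps$. As $L$ is finite, $\sup_\eps I_\eps<\infty$.

Since $\varsigma_\eps$ is nondecreasing, $k_\eps$ stays bounded in $L^2(-\infty,s)$ as $\eps\to0$, for each $s<0$. It converges to $\nu$ in the sense of distributions. Hence $\nu$ has a density $k$ on $[-1,0)$, and $\varsigma\le\liminf\varsigma_\eps$. Fatou's lemma gives $\varsigma\in L^q$.
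\end{proof}

In particular, when $\nu$ is the Cantor measure, \eqref{lin} is singular on both classical phase spaces, although it generates a random dynamical system on $V_\alpha$ for $\alpha$ close to $1/2$. So Theorem \ref{main} would be false with $V$ in place of $V_\alpha$.

\section{Appendix}

{\bf Proof of Lemma \ref{fourier}.}

\begin{proof}
For $0<\ell\le1$ let $g(p)=k([p,p+\ell]\cap[-1,-b])$. Then $\|g\|_{L^1}\le\ell\|k\|$ and $\|g\|_{L^\infty}\le b^{-1}\ell^\kappa|k|_\kappa$, so that
\[
\|g\|_{L^2}^2\le b^{-1}\ell^{1+\kappa}\|k\|_\kappa^2 .
\]
The function $g$ is the convolution of $k|_{[-1,-b]}$ with $1_{[-\ell,0]}$, whose Fourier transform has modulus at least $\ell/2$ for $|\lambda|\le1/\ell$. By Plancherel's theorem,
\[
\int_{|\lambda|\le1/\ell}|\hat k_b(\lambda)|^2d\lambda\le c\,b^{-1}\ell^{\kappa-1}\|k\|_\kappa^2 .
\]
We use this with $\ell=2^{-j}$ on dyadic shells. The integral in the lemma is then at most $c\,b^{-1}\|k\|_\kappa^2\sum_{j\ge0}2^{j(\kappa/2-1)}2^{j(1-\kappa)}$, and the series converges.
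\end{proof}

{\bf Proof of Lemma \ref{noise}.}

\begin{proof}
For \eqref{N1} this is classical. For \eqref{N2}, the Gaussian field $Z(\lambda,t)=\int_{-T}^te^{i\lambda u}dW(u)$ is continuous, vanishes at $t=-T$, and satisfies
\[
\EE|Z(\lambda,t)-Z(\lambda',t')|^2\le c\big(|\lambda-\lambda'|^2+|t-t'|\big).
\]
Let $Z_j$ be the supremum of $|Z|$ over $[j,j+1]\times[-T,T]$. By Kolmogorov's criterion, each moment of $Z_j$ is bounded uniformly in $j\in\mathbb Z$. Hence $\sum_j(1+|j|)^{-p(1/2-\gamma)}Z_j^p$ has finite expectation for all large $p$.

For \eqref{N3} let
\[
A_n(\theta,t)=\int_{-T}^t\Delta_nW(u+\theta)\otimes dW(u),
\]
which is continuous in $(\theta,t)$ for every path. Since $\theta\le0$, the integrand depends only on increments of $W$ before time $u$. So $A_n$ is also an It\^o integral. Choose $\gamma'\in(\gamma,1/2)$. We have $\|\Delta_nW(u)\|_{L^p}\le c\eps_n^{1/2}$ and
\[
\|\Delta_nW(u)-\Delta_nW(u')\|_{L^p}\le c\min(\eps_n,|u-u'|)^{1/2}\le c\eps_n^{\gamma'}|u-u'|^{1/2-\gamma'} .
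\]
Burkholder's inequality and Kolmogorov's criterion in $t$ give, for large $p$,
\[
\big\|[A_n(0,\cdot)]_\gamma\big\|_{L^p}\le c\eps_n^{\gamma'},\qquad
\big\|[A_n(\theta,\cdot)-A_n(\theta',\cdot)]_\gamma\big\|_{L^p}\le c\eps_n^{\gamma'}|\theta-\theta'|^{1/2-\gamma'} .
\]
A second application of the criterion, now in $\theta$ and with values in the $\gamma$-H\"older functions, yields $\|\sup_\theta[A_n(\theta,\cdot)]_\gamma\|_{L^p}\le c\eps_n^{\gamma'}$. The best constant in \eqref{N3} is at most $\sum_n\eps_n^{-\gamma}\sup_\theta[A_n(\theta,\cdot)]_\gamma$, and this series converges in every $L^p$.
\end{proof}

\end{document}
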